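\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\newtheorem{condition}{Assumption}[section]
\numberwithin{equation}{section}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\B{\mathbb B}
\def\d{\mathrm d}
\def\e{\mathrm e}
\def\ve{\varepsilon}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cG{\mathcal G}
\def\cS{\mathcal S}
\def\cW{\mathcal W}
\def\one{\mathbf 1}
\def\osc{\operatorname{osc}}
\def\cost{\mathrm{cost}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Periodic measures for stochastic differential equations driven by multiplicative $\alpha$-stable processes: Exact steps and the optimal cost of approximation}
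\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many evaluations of the coefficients are needed to sample the periodic measure of a time-periodic stochastic differential equation with multiplicative $\alpha$-stable noise, $1<\alpha<2$, whose drift is weakly dissipative, locally Lipschitz and of growth $|x|^l$. In dimension $d\ge2$, the smallest error that any adaptive randomized algorithm can guarantee with $n$ evaluations is $n^{-(\alpha-1)/l+o(1)}$ in total variation and $n^{-(\alpha-1)^2/(\alpha l)+o(1)}$ in the $1$-Wasserstein distance. We also find the sharp exponents for the mean cost. The upper bounds come from a parametrix with nonnegative terms, which simulates the equation without discretization error. The lower bounds come from drifts that make the solution perform a fault-tolerant computation after a large jump. For globally Lipschitz drifts and for coercive polynomial drifts, the mean cost of accuracy $\ve$ falls to $O(\log(1/\ve))$.

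\medskip
\noindent{\bf MSC2020 subject classifications:} Primary 65C30, 60H10; secondary 65Y20, 60G52, 37A50.
\end{abstract}

\tableofcontents

\section{Introduction}
A system under periodic forcing and noise does not settle into one equilibrium law. It approaches a cycle of laws, one for each phase of the forcing. This cycle is the periodic measure of \cite{FZ20}, the distributional counterpart of the random periodic solutions of \cite{ZZ09}. The standard example is the double-well model of stochastic resonance in climate dynamics \cite{BPSV83}, a setting in which ice-core data suggest $\alpha$-stable noise \cite{D99}. Such models combine heavy tails with a nonlinear drift, and their periodic measures have to be sampled numerically.

We study the stochastic differential equation (SDE)
\begin{equation}\label{sde}
\d X_t=b(t,X_t)\,\d t+\sigma(t,X_{t-})\,\d L_t
\end{equation}
in $\R^d$, where $L$ is a rotationally invariant $\alpha$-stable process with $\alpha\in(1,2)$. The coefficients are $\tau$-periodic in time. The drift is locally Lipschitz and weakly dissipative, and grows at most like $|x|^l$, $l\ge1$. The matrix $\sigma$ is bounded, uniformly invertible, Lipschitz in space and $1/\alpha$-H\"older in time.

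Lu and Zhao \cite{LZ26} proved that \eqref{sde} has a unique, exponentially attracting periodic measure $\mu_\cdot$. To approximate it they imposed further conditions on the drift: a one-sided Lipschitz bound, a local Lipschitz constant of order $|x|^q$, and uniform H\"older continuity in time. They then obtained for a truncated Euler--Maruyama scheme a $1$-Wasserstein rate smaller than $\frac13\wedge\frac{\alpha-1}{3q}$. Earlier rates for invariant measures \cite{CDSX23,CXZZ} concern drifts of at most linear growth.

These works analyse particular schemes, and they leave two questions. Can the periodic measure be approximated at a quantitative rate for every drift in the class where it is known to exist? If so, what is the best rate that any method can achieve?

We answer both. The cost of an algorithm is the number of points at which it evaluates the coefficients. Put
\begin{equation}\label{m}
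m=\frac{l\alpha}{\alpha-1}.
\end{equation}
Theorem \ref{thm:main} shows that for $d\ge2$ the minimal cost of one sample whose law is within $\ve$ of $\mu_t$ is as follows, up to a factor $\exp(O((\log\log\frac1\ve)^2))$.
\[
\begin{array}{l|cc}
&\text{maximal cost}&\text{mean cost}\\ \hline
\text{total variation}&\ve^{-m/\alpha}\rule{0pt}{14pt}&\ve^{-(m-\alpha)/\alpha}\\
\text{$1$-Wasserstein}&\ve^{-m/(\alpha-1)}&\ve^{-(m-\alpha)/(\alpha-1)}
\end{array}
\]
The exponents have a simple origin. The solution is at distance $R$ from the origin with probability up to $R^{-\alpha}$. There the drift can have size $R^l$, and it balances the noise on the time scale $R^{-m}$. The theorem says that this time scale must be resolved in the region $|x|\approx R$, and that nothing else costs more.

The first part of the paper proves the upper bounds, in every dimension. We construct a step that samples the solution exactly at a randomized stopping time, at bounded mean cost. It rests on a compactly supported parametrix whose error term is nonnegative. Levi's series then becomes a probability distribution on finite chains, from which one can sample by rejection. The same step gives better bounds for regular drifts (Theorem \ref{thm:upper}). Under the numerical assumptions of \cite{LZ26}, the exponent of the mean cost in the $1$-Wasserstein distance is below $2q/(\alpha-1)$, whereas the bound there corresponds to an exponent above $3\vee\frac{3q}{\alpha-1}$. For the periodically forced double well, the mean cost is $O(\log(1/\ve))$ for every $\alpha\in(1,2)$.

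The second part proves the lower bounds. We hide information in the drift on short time intervals and let the solution collect it. Heavy tails work against this, because a memory stored at spatial scale $r$ is erased by a jump after a time of order $r^\alpha$. We therefore build a hierarchy of scales, in which each level corrects the errors of the level below by majority vote. The resulting drift reads almost one hidden bit per unit of the finest time scale. Placed at distance $R$ and directed tangentially, it is compatible with dissipativity, and it changes the periodic measure by an amount of order $R^{-\alpha}$. The lower bounds hold for additive noise, and for algorithms with unlimited computing power.

Several ingredients have a history. Exact simulation of diffusions goes back to \cite{BR05}. The multivariate case was treated in \cite{BZ20} with infinite mean running time, and in \cite{BJL26} with finite mean work for uniformly elliptic diffusions whose coefficients and their derivatives are bounded. Those papers concern Brownian noise. Our lower bound shows that no exact sampler of $\mu_t$ has bounded mean cost on the class considered here. Levi's method for stable-like operators is developed in \cite{CZ18}. It was used to identify laws in \cite{BP09} and to build signed unbiased estimators in \cite{BK15}. Nonnegative Levi kernels appear in random walk methods for differential equations with smooth coefficients \cite{ENS89}. Lower bounds for algorithms that evaluate the coefficients of a Brownian SDE can be found in \cite{PR06,MY17}. Error correction by majority is due to von Neumann \cite{vN56}, and its hierarchical use is inspired by \cite{T78,G86}. To our knowledge, neither matching bounds over all algorithms nor an exact simulation method had been obtained for \eqref{sde}.

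Section \ref{sec:exact} constructs the exact step, and Section \ref{sec:upper} uses it to approximate the periodic measure. Section \ref{sec:detector} builds the fault-tolerant drifts. Section \ref{sec:complexity} proves the lower bounds and the main theorem.

\section{Exact simulation of stopped SDEs}\label{sec:exact}
We normalize $L$ by $\E\e^{\mathrm i\xi\cdot L_t}=\e^{-t|\xi|^\alpha}$ and write $\nu(\d z)=c_{\alpha,d}|z|^{-d-\alpha}\d z$ for its L\'evy measure. Put $\br x=(1+|x|^2)^{1/2}$ and $\theta=1-1/\alpha$, and let $\|\cdot\|$ be the operator norm. In this section $c$ and $C$ are positive constants depending only on $(d,\alpha)$.

With $\mathsf D_zf(w)=f(w+z)+f(w-z)-2f(w)$, define
\[
\cA_Mf=\frac12\int\mathsf D_{Mz}f\,\nu(\d z),\qquad \cA=\cA_I,\qquad |\cA|f=\int|\mathsf D_zf|\,\nu(\d z).
\]
The change of variables $z\mapsto Mz$ gives
\begin{equation}\label{AM}
|\cA_Mf-\cA f|\le C\|M-I\|\,|\cA|f\qquad\text{if }\|M-I\|\le\tfrac12.
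\end{equation}
For $u>0$ and $w\in\R^d$ let $\varrho=\varrho(u,w)=(u^{2/\alpha}+|w|^2)^{1/2}$. We say that $f(u,w)$ is \emph{of type $a$} if
\[
|f|+\varrho|\nabla f|+\varrho^2\|\nabla^2f\|+u|\partial_uf|\le u\varrho^{-d-a}.
\]
Let $g(u,\cdot)$ be the density of $L_u$, so that $\partial_ug=\cA g$. It satisfies $g\asymp u\varrho^{-d-\alpha}$ \cite{BG60}. Its gradient is $-2\pi w$ times the corresponding radial density in dimension $d+2$ \cite[Lemma 5]{BJ07}. These facts and scaling show that $g/C$ is of type $\alpha$.

\begin{lemma}\label{lem:barrier}
{\rm(i)} If $f$ is of type $a\in\{1,\alpha\}$, then $|\cA|f\le Cu^{1-a/\alpha}\varrho^{-d-\alpha}\le C\varrho^{-d-a}$.

{\rm(ii)} There is a constant $C_0$ such that $\Phi=u\varrho^{-d-1}+C_0u^\theta g$ satisfies
\[
(\partial_u-\cA)\Phi\ge\varrho^{-d-1}.
\]
Moreover, $\Phi/C$ is of type $1$, and $\psi=\Phi/g$ satisfies
\[
\psi\asymp\varrho^{\alpha-1},\qquad \varrho|\nabla\psi|+\varrho^2\|\nabla^2\psi\|+u|\partial_u\psi|\le C\psi.
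\]
\end{lemma}

\begin{proof}
By Taylor's formula, the region $|z|\le\varrho/2$ contributes at most $Cu\varrho^{-d-a-\alpha}$ to $|\cA|f$. The remaining region contributes at most $C|f|\varrho^{-\alpha}+C\|f(u,\cdot)\|_{L^1}\varrho^{-d-\alpha}$. Since $\|f(u,\cdot)\|_{L^1}\le Cu^{1-a/\alpha}$ and $u\le\varrho^\alpha$, this proves (i).

By (i) with $a=1$,
\[
(\partial_u-\cA)(u\varrho^{-d-1})\ge\varrho^{-d-1}-Cu^{2/\alpha}\varrho^{-d-3}-Cu^\theta\varrho^{-d-\alpha}\ge\varrho^{-d-1}-Cu^{\theta-1}g.
\]
As $(\partial_u-\cA)(u^\theta g)=\theta u^{\theta-1}g$, a large $C_0$ gives the first claim of (ii). The others follow from $u^\theta\le\varrho^{\alpha-1}$ and the product rule.
\end{proof}

For a small parameter $\eta>0$ define
\[
J=g\,(1-\eta\psi)_+^3,\qquad \cS=\{(u,w):\eta\psi<1\}.
\]
The function $J$ is $C^2$, and $\cS\subset\{\varrho\le r_0\}$ for some $r_0=r_0(\eta)\ge1$. We take $r_0$ so large that $\lambda_0:=\nu(|z|>8r_0)\le1$. For a matrix $M$, a vector $v$ and a number $\beta$, put
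\[
\cD=-\partial_u+\cA_M-v\cdot\nabla-\beta.
\]

\begin{lemma}\label{lem:positive}
Let $\eta$ be sufficiently small and $\|M-I\|\le\frac12$. Fix $(u,w)$, and if $(u,w)\in\cS$ suppose that
\begin{equation}\label{small}
\|M-I\|+|v|\varrho^{\alpha-1}+|\beta|\varrho^\alpha\le\eta^2\varrho^{\alpha-1}.
\end{equation}
Then $0\le\cD J(u,w)\le C\eta\varrho^{-d-1}$, with $C$ independent of $\eta$.
\end{lemma}

\begin{proof}
Write $G=g-J=g\chi(\eta\psi)$, where $\chi(r)=1-(1-r)_+^3$. Since $|\chi|+r|\chi'|+r^2|\chi''|\le Cr$, the function $G/(C\eta)$ is of type $1$.

Outside $\cS$, the function $J$ and its first derivatives vanish, so $\cD J=\cA_MJ\ge0$. There $\eta\varrho^{\alpha-1}\ge c$, and therefore
\[
\cA_MJ=\cA_Mg-\cA_MG\le C\varrho^{-d-\alpha}+C\eta\varrho^{-d-1}\le C\eta\varrho^{-d-1}.
\]

Now let $(u,w)\in\cS$, so that $\eta\varrho^{\alpha-1}\le C$. Put $\cE=\cA_M-\cA-v\cdot\nabla-\beta$. By \eqref{AM}, \eqref{small} and Lemma \ref{lem:barrier}(i), a function $f$ of type $a$ satisfies $|\cE f|\le C\eta^2\varrho^{\alpha-1}\varrho^{-d-a}$. Hence
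\[
|\cE g|+|\cE(\eta\Phi)|+|\cE G|\le C\eta^2\varrho^{-d-1}.
\]
The upper bound follows from $\cD J=\cE g+(\partial_u-\cA)G-\cE G$. Moreover $\cD g=\cE g$, so for small $\eta$,
\begin{equation}\label{dom}
-\cD(\eta\Phi)\ge(\eta-C\eta^2)\varrho^{-d-1}\ge|\cD g|.
\end{equation}
The function $(y_1,y_2)\mapsto y_1(1-y_2/y_1)_+^3$ is convex and homogeneous of degree one on $(0,\infty)^2$, so it lies above its tangent planes, which pass through the origin. With the constant $r=\eta\psi(u,w)\in(0,1)$, the function
\[
J-(1-r)^2\bigl[(1+2r)g-3\eta\Phi\bigr]
\]
is therefore nonnegative everywhere and zero at $(u,w)$. The operator $\cD$ is nonnegative at such a minimum. Thus $\cD J\ge(1-r)^2[(1+2r)\cD g-3\cD(\eta\Phi)]\ge0$ by \eqref{dom}.
\end{proof}

We next consider a solution of the normalized equation
\[
\d Y_t=\bar b(t,Y_t)\,\d t+\bar\sigma(t,Y_{t-})\,\d L_t,\qquad Y_0=0,\quad 0\le t\le1.
\]
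The parameter $\eta$ is fixed first, and then $\delta>0$ is chosen small in terms of $\eta$ and $r_0$. Both depend only on $(d,\alpha)$. Let $\B=\{|y|<1/\delta\}$.

\begin{condition}\label{A:normal}
We have $\bar\sigma(0,0)=I$, and on $[0,1]\times\B$,
\[
|\bar b|\le\delta,\qquad\|\bar\sigma(t,y)-\bar\sigma(s,x)\|\le\delta^2(|t-s|^{1/\alpha}+|x-y|).
\]
\end{condition}

In particular $\|\bar\sigma-I\|\le2\delta$ there. Put $\ell(y)=(1-\delta|y|)_+$ and $\kappa=\ell^{-\alpha}$. Call a jump at time $t$ \emph{large} if $|\Delta L_t|>8r_0\ell(Y_{t-})$. Large jumps occur at rate $\lambda_0\kappa(Y_{t-})$. Let $\zeta'$ be the first time at which either a large jump occurs or $\int_0^t\kappa(Y_s)\d s$ reaches an independent standard exponential variable. Set $\zeta=\zeta'\wedge1$. The process killed at $\zeta'$ has generator
\[
\cG_sf(x)=\bar b(s,x)\cdot\nabla f(x)+\frac12\int_{|z|\le8r_0\ell(x)}\mathsf D_{\bar\sigma(s,x)z}f(x)\,\nu(\d z)-(1+\lambda_0)\kappa(x)f(x).
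\]

For $0\le s<t\le1$ and $y\in\B$, put $S=\bar\sigma(t,y)$, $\hat u=\kappa(y)(t-s)$ and $\hat w=S^{-1}(y-x)/\ell(y)$. Define
\[
Z(s,x;t,y)=\frac{\e^{-\hat u}J(\hat u,\hat w)}{\ell(y)^d|\det S|},\qquad H(s,x;t,y)=(\partial_s+\cG_s)Z(\cdot,\cdot;t,y)(s,x),
\]
and set both to zero if $t>1$ or $y\notin\B$. Write $Z_0(t,y)=Z(0,0;t,y)$ and
\[
(fH)(t,y)=\int_0^t\!\int_\B f(s,x)H(s,x;t,y)\,\d x\,\d s.
\]
Let $\pi_u(w)=c_du^{1/\alpha}\varrho(u,w)^{-d-1}$ be the Cauchy density with scale $u^{1/\alpha}$.

\begin{lemma}\label{lem:series}
Suppose that Assumption \ref{A:normal} holds.

{\rm(i)} For $x\in\B$ and $u=t-s$, with $C$ independent of $\eta$ and $\delta$,
\begin{equation}\label{H}
0\le H(s,x;t,y)\le C\eta\,\kappa(x)^\theta u^{\theta-1}\e^{-\kappa(x)u/2}\,\pi_u(y-x)\,\one_{\{\kappa(y)\le2\kappa(x)\}}.
\end{equation}
The function $\eta Z_0(t,y)$ obeys the same bound with $(s,x)=(0,0)$.

{\rm(ii)} Almost surely $\inf_{t<\zeta}\ell(Y_t)>0$. For each $t\in(0,1]$, the measure $\P(Y_t\in\d y,\,t<\zeta')$ has a density $p(t,y)$ with $p=Z_0+pH$. Moreover $p=\sum_{n\ge0}Z_0H^n$ almost everywhere.

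{\rm(iii)} The law of $(\zeta,Y_{\zeta-})$ is
\begin{equation}\label{law}
\one_{\{t<1\}}(1+\lambda_0)\kappa(y)p(t,y)\,\d t\,\d y+\boldsymbol\delta_1(\d t)\,p(1,y)\,\d y,
\end{equation}
where $\boldsymbol\delta_1$ is the Dirac mass at $1$. Given $(\zeta,Y_{\zeta-})=(t,y)$ with $t<1$, the point $Y_\zeta$ has the law of $y+\ell(y)\bar\sigma(t,y)\Xi$, where $\Xi$ has law $(\boldsymbol\delta_0+\nu|_{\{|z|>8r_0\}})/(1+\lambda_0)$.
\end{lemma}

\begin{proof}
If $H\ne0$, then $|x-y|\le2r_0\ell(y)+16r_0\ell(x)$. Hence $\beta:=\kappa(x)/\kappa(y)-1$ satisfies $|\beta|\le Cr_0\delta$. With $M=S^{-1}\bar\sigma(s,x)$ and $v=\ell(y)^{\alpha-1}S^{-1}\bar b(s,x)$, scaling gives
\[
H=\frac{\e^{-\hat u}}{\ell(y)^{d+\alpha}|\det S|}\Bigl\{\cD J(\hat u,\hat w)-\int_{|z|>8r_0\ell(x)/\ell(y)}J(\hat u,\hat w-Mz)\,\nu(\d z)\Bigr\}.
\]
Suppose that $(\hat u,\hat w)\in\cS$. The integral vanishes, because $|\hat w|\le r_0$ and $|Mz|>2r_0$. Also $\|M-I\|\le C\delta^2\varrho(\hat u,\hat w)$ and $|v|\le2\delta$, so \eqref{small} holds once $Cr_0^2\delta\le\eta^2$. If $(\hat u,\hat w)\notin\cS$, the expression in braces lies between $0$ and $\cA_MJ=\cD J$. In both cases Lemma \ref{lem:positive} gives
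\[
0\le H\le C\eta\,\kappa(y)^\theta\e^{-\kappa(y)u}\varrho(u,y-x)^{-d-1},
\]
which implies \eqref{H}. The claim about $Z_0$ follows from $g(t,\cdot)\le C\pi_t$ and the fact that $|y|\le2r_0$ on the support of $Z_0$.

Let $f(y)=(1-\delta^2|y|^2)^{-1}$, so that $1/(2\ell)\le f\le1/\ell$. A jump that is not large changes $\ell$ by at most $\ell/2$. Taylor's formula therefore gives $\cG_sf\le(C\delta^2r_0^2-1)\kappa f\le0$. By optional stopping, the probability that $\ell(Y)$ falls to $1/n$ before $\zeta$ is at most $2/n$. This proves the first claim of (ii). Write $p_t(\d y)=\P(Y_t\in\d y,\,t<\zeta')$. The compensation formula gives (iii), with $p_t(\d y)$ in place of $p(t,y)\d y$.

Fix $t$ and a nonnegative $f\in C_c(\B)$, and put $U(s,x)=\int Z(s,x;t,y)f(y)\d y$. This function is $C^{1,2}$ for $s<t$. Both $U$ and $(\partial_s+\cG_s)U$ vanish outside a compact subset of $\B$. For $t'<t$, Dynkin's formula gives
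\[
\int U(t',x)p_{t'}(\d x)=U(0,0)+\int_0^{t'}\!\!\iint H(s,x;t,y)f(y)\,\d y\,p_s(\d x)\,\d s.
\]
Substitute $y=x+(t-s)^{1/\alpha}\xi$ in the definition of $U$ and use $\psi\le C\varrho^{\alpha-1}$. Dominated convergence shows that $U$ is bounded and that $U(s,x')\to f(x)$ as $s\uparrow t$ and $x'\to x$. Almost surely $Y_{t-}=Y_t$ and $\zeta'\ne t$. Letting $t'\uparrow t$, we find that $p_t$ has a density and that $p=Z_0+pH$.

Finally, consider the norm $\|f\|_\kappa=\iint|f|\kappa\,\d y\,\d t$. By \eqref{H}, $\|fH\|_\kappa\le C\eta\|f\|_\kappa\le\frac12\|f\|_\kappa$. By \eqref{law}, $\|p\|_\kappa\le1$. Iterating $p=Z_0+pH$ gives the series.
\end{proof}

\begin{theorem}\label{thm:step}
Suppose that Assumption \ref{A:normal} holds. One can sample exactly from the law of $(\zeta,Y_\zeta)$ with a mean number of evaluations of $(\bar b,\bar\sigma)$ bounded by a constant depending only on $(d,\alpha)$. Moreover,
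\begin{equation}\label{minor}
\P(\zeta=1,\,Y_1\in\d y)\ge c\,\one_{\{|y|\le1\}}\,\d y.
\end{equation}
\end{theorem}

\begin{proof}
For small $\eta$ we have $p(1,y)\ge Z_0(1,y)\ge c$ on the unit ball, which is \eqref{minor}. By Lemma \ref{lem:series}(iii), it remains to sample from \eqref{law}. Put $\omega(t,y)=\kappa(y)(1-t)^{\theta-1}$ and
\[
\varphi_{s,x}(u)=\frac\theta2\kappa(x)^\theta u^{\theta-1}\e^{-(\kappa(x)u)^\theta}+\frac\theta2(1-s)^{-\theta}(1-s-u)^{\theta-1}\one_{\{u<1-s\}},\qquad u>0.
\]
This is a mixture of two probability densities, each of which is sampled by inversion. Let $Q$ stand for $H$, or for $\eta Z$ when $(s,x)=(0,0)$. For $t=s+u<1$, \eqref{H} gives
\begin{equation}\label{env}
Q(s,x;t,y)\frac{\omega(t,y)}{\omega(s,x)}\le C\eta\,\varphi_{s,x}(u)\pi_u(y-x),\qquad \frac{Q(s,x;1,y)}{\omega(s,x)}\le C\eta\,\pi_{1-s}(y-x).
\end{equation}
Indeed, for $u\le(1-s)/2$ the first term of $\varphi_{s,x}$ dominates. For larger $u$ the second term does, since $(\kappa u)^\theta\e^{-\kappa u/2}\le C$. The second inequality uses $\kappa\ge1$.

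A \emph{trial} starts at $(0,0)$. At the current point $(s,x)$ it chooses one of the following actions, each with probability $1/3$.
\begin{description}
\item[Move.] Draw $u\sim\varphi_{s,x}$ and $y\sim\pi_u(\cdot-x)$, and put $t=s+u$. If $t<1$ and $y\in\B$, go to $(t,y)$ with probability
\[
\frac{3Q(s,x;t,y)\,\omega(t,y)}{\omega(s,x)\,\varphi_{s,x}(u)\,\pi_u(y-x)}.
\]
\item[Finish.] Draw $y\sim\pi_{1-s}(\cdot-x)$. Return $(1,y)$ with probability
\[
\frac{Q(s,x;1,y)}{2\omega(s,x)\,\pi_{1-s}(y-x)}.
\]
\item[Stop.] If $s>0$, return $(s,x)$ with probability $(1+\lambda_0)\kappa(x)/(2\omega(s,x))$.
\end{description}
In every other case the trial fails. By \eqref{env}, all these probabilities are at most one for small $\eta$.

After $n\ge1$ moves the current point has subprobability density $\eta\,\omega\,Z_0H^{n-1}$, and these densities sum to $\eta\omega p$. So a trial returns by stopping with density $\frac\eta6(1+\lambda_0)\kappa p$. It returns by finishing with density $\frac\eta6(Z_0+pH)(1,\cdot)=\frac\eta6p(1,\cdot)$. The returned value therefore has $\eta/6$ times the law \eqref{law}. We repeat independent trials until one succeeds. The mean number of trials is $6/\eta$, a trial takes at most $3/2$ actions on average, and an action needs one new evaluation of the coefficients.
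\end{proof}

\begin{remark}
Besides evaluating the coefficients, an action uses a bounded number of uniform random variables, elementary operations, and values of $J$, its first derivatives and the integrals of $J$ that appear in $H$. These are explicit functions that depend only on $(d,\alpha)$. We have not tried to optimize the constants.
\end{remark}

\section{Approximation of periodic measures via exact steps}\label{sec:upper}
Fix $\tau>0$, $l\ge1$ and $\Lambda\ge2$.

\begin{condition}\label{A:class}
The coefficients $b$ and $\sigma$ are continuous and $\tau$-periodic in $t$, and $b$ is locally Lipschitz in $x$, uniformly in $t$. For all arguments,
\begin{gather*}
|b(t,x)|\le\Lambda\br x^l,\qquad x\cdot b(t,x)\le\Lambda-\Lambda^{-1}|x|^2,\\
\|\sigma(t,x)\|\vee\|\sigma(t,x)^{-1}\|\le\Lambda,\qquad\|\sigma(t,x)-\sigma(s,y)\|\le\Lambda(|t-s|^{1/\alpha}+|x-y|).
\end{gather*}
\end{condition}

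These are the conditions of \cite[Assumptions 3.1--3.3]{LZ26}, together with the time regularity of $\sigma$ used there for the numerical scheme. Under them, \eqref{sde} has a unique non-exploding strong solution and a unique periodic measure $\mu_\cdot$ with bounded first moment \cite[Section 3]{LZ26}. We write $P(s,x,t,\cdot)$ for the transition kernel and $\mathcal C$ for the class of all such pairs $(b,\sigma)$. The class is invariant under time shifts, so it suffices to approximate $\mu_0$.

\begin{definition}
A \emph{sampler} is a measurable randomized procedure that knows $(d,\alpha,\tau,l,\Lambda)$, evaluates $(b,\sigma)$ at adaptively chosen points, and almost surely stops and returns a point $\hat X\in\R^d$. Its \emph{cost} is the number of evaluations. Let $\mathbf d$ be the total variation distance $\sup_A|\mu(A)-\mu'(A)|$ or the $1$-Wasserstein distance $\cW_1$. A sampler is \emph{$\ve$-accurate} if $\mathbf d(\mathrm{Law}(\hat X),\mu_0)\le\ve$ for every $(b,\sigma)\in\mathcal C$. Put
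\[
\mathsf N_{\max}(\ve)=\inf\,\sup_{\mathcal C}\,\operatorname{ess\,sup}\cost,\qquad \mathsf N_{\rm mean}(\ve)=\inf\,\sup_{\mathcal C}\,\E[\cost],
\]
where the infima run over all $\ve$-accurate samplers. Finally, let $a_{\mathbf d}=\alpha$ for total variation and $a_{\mathbf d}=\alpha-1$ for $\cW_1$.
\end{definition}

We also treat the following subclasses of regular drifts.

\begin{condition}\label{A:regular}
Let $k\ge1$ be an integer, $0\le q_0\le q$ and $l=q+1$. We have
\[
x\cdot b(t,x)\le\Lambda-\Lambda^{-1}|x|^{2+q_0},\qquad b=b_0+b_1,\qquad |b_1|\le\Lambda.
\]
The derivatives of $b_0$ of order $k-1$ are locally Lipschitz, and $|\partial_t^i\nabla^jb_0|\le\Lambda\br x^{q+1-j}$ almost everywhere for $i+j\le k$. If $k\ge2$, an evaluation also returns the derivatives of $b_0$ of order at most $k-1$.
\end{condition}

Under Assumption \ref{A:class} alone, set $\bar m=m$, as in \eqref{m}, and $q_0=0$. Under Assumption \ref{A:regular}, set
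\begin{equation}\label{mk}
\bar m=\max\Bigl\{q+1,\ \frac{(k+1)q+1}{k+1-1/\alpha}\Bigr\}.
\end{equation}
From now on, constants may depend on the parameters of the class, but not on the pair $(b,\sigma)$.

Given $X_s=x$, a length $h\le1$ and a polynomial curve $\vartheta$ with $\vartheta_0=x$, put $S=\sigma(s,x)$. The process
\[
Y_t=h^{-1/\alpha}S^{-1}(X_{s+ht}-\vartheta_{ht})
\]
solves a normalized equation with $\bar b=h^\theta S^{-1}(b-\dot\vartheta_{ht})$ and $\bar\sigma=S^{-1}\sigma$, where $b$ and $\sigma$ are evaluated at $(s+ht,\vartheta_{ht}+h^{1/\alpha}Sy)$. We call $(h,\vartheta)$ \emph{admissible} if Assumption \ref{A:normal} holds and $|\vartheta_{ht}+h^{1/\alpha}Sy-x|\le1$ for all $(t,y)\in[0,1]\times\B$.

\begin{lemma}\label{lem:admissible}
There is $h_0>0$ such that for all $(s,x)$ and all $h\le h_0\br x^{-\bar m}$, one evaluation at $(s,x)$ determines a curve $\vartheta$ for which $(h,\vartheta)$ is admissible. If $h\le h_0\br x^{-m}$, one can take $\vartheta\equiv x$.
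\end{lemma}

\begin{proof}
If $\vartheta\equiv x$, then $|\bar b|\le Ch^\theta\br x^l\le Ch_0^\theta$, and the modulus of continuity of $\bar\sigma$ has constant $Ch^{1/\alpha}$. So a small $h_0$ suffices.

Under Assumption \ref{A:regular}, put $\rho=\br x$ and $\hat b(v,z)=\rho^{-q-1}b_0(s+\rho^{-q}v,x+\rho z)$. On $|z|\le\frac12$, its derivatives up to order $k$ are bounded by $C$. Let $z_k(v)$ be the Taylor polynomial of degree $k$ of the solution of $\dot z=\hat b(v,z)$, $z(0)=0$. For small $v$ we have $|\dot z_k|\le C$ and $|\dot z_k-\hat b(v,z_k)|\le Cv^k$. Take $\vartheta_u=x+\rho z_k(\rho^qu)$. Then
\[
h\sup_{u\le h}|\dot\vartheta_u|\le Ch\rho^{q+1},\qquad |\bar b|\le Ch^\theta\bigl(1+\rho^{q+1}(h\rho^q)^k+\rho^qh^{1/\alpha}\bigr).
\]
By \eqref{mk}, both right-hand sides are at most $Ch_0^\theta$. The first bound also shows that the modulus of $\bar\sigma$ has constant at most $C(h_0^{1/\alpha}+h_0^\theta)$. If $k=1$, the same estimates hold for $\vartheta_u=x+ub(s,x)$, because $b_1$ is bounded.
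\end{proof}

To simulate on $[s,t]$, start from $T_0=s$. At $(T_j,X_{T_j})$ take $h=h_0\br{X_{T_j}}^{-\bar m}\wedge(t-T_j)$, apply Theorem \ref{thm:step}, and put $T_{j+1}=T_j+h\zeta$. By the strong Markov property, the resulting chain has the law of the true solution observed at the stopping times $T_j$.

\begin{proposition}\label{prop:exact}
The chain reaches time $t$ after almost surely finitely many steps, and then returns an exact sample of $P(s,x,t,\cdot)$. For $R\ge1$, the mean cost of the steps that start in $\{|x|\le R\}$ is at most
\begin{equation}\label{cost}
C+C\,\E\int_s^t\br{X_r}^{\bar m}\one_{\{|X_r|\le R+1\}}\,\d r.
\end{equation}
\end{proposition}

\begin{proof}
Conditionally on the past, a step has mean cost at most $C$. By \eqref{minor}, it runs for its full length $h$ with probability at least $c$. So the mean cost in question is at most $C$ times the mean number of full steps that start in $\{|x|\le R\}$. During a step, $X$ stays within distance one of its starting point. Every full step, except possibly the last, therefore contributes at least $c$ to the integral in \eqref{cost}. This proves \eqref{cost}. In particular, finitely many steps start in each ball. Since $X$ is bounded on $[s,t]$, the chain terminates.
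\end{proof}

\begin{lemma}\label{lem:tails}
Let $X_s=0$, $T=t-s\ge1$ and $R\ge1$. Then
\begin{gather}
\E\bigl[|X_t|\one_{\{|X_t|\ge R\}}\bigr]\le CR^{1-\alpha},\qquad \P\Bigl(\sup_{s\le r\le t}|X_r|>R\Bigr)\le CTR^{-\alpha},\label{tail1}\\
\E\int_s^t\one_{\{|X_r|\ge R\}}\,\d r\le CTR^{-\alpha-q_0}.\label{tail2}
\end{gather}
Moreover, for all $s\in\R$ and $n\ge1$,
\begin{equation}\label{erg}
\int\br y\,|P(s-n\tau,0,s,\cdot)-\mu_s|(\d y)\le C\e^{-cn},\qquad\mu_s(|x|\ge R)\le CR^{-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f_R(x)=\br{x/R}-1$, and let $\mathcal L$ be the generator of \eqref{sde}. Second differences of $\br\cdot$ are at most $C(|z|^2\wedge|z|)$, so $|\cA_\sigma f_R|\le CR^{-\alpha}$. Since $|y|^2/\br y\ge\br y-1$, dissipativity gives
\begin{equation}\label{lyap}
\mathcal Lf_R\le CR^{-\alpha}-\Lambda^{-1}(1\vee|x|^{q_0})f_R.
\end{equation}
Also $f_R(x)\ge c|x|/R$ for $|x|\ge R$. Dynkin's formula, with localization and Fatou's lemma, now yields $\E f_R(X_t)\le CR^{-\alpha}$, \eqref{tail1} and \eqref{tail2}.

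For $R=1$, \eqref{lyap} gives $P(s,s+\tau)\br\cdot\le\e^{-\tau/\Lambda}\br\cdot+C$. Given $R_0$, choose $n_0$ so large that $h=\tau/n_0$ is admissible with a constant curve on $\{|x|\le R_0+1\}$, and that $\rho=h^{1/\alpha}/(3\Lambda)$ satisfies $R_0/n_0\le\rho\le1$. This is possible because $\alpha>1$. By \eqref{minor}, $P(r,x,r+h,\d y)\ge c\,\d y$ on $\{|y-x|\le3\rho\}$ whenever $|x|\le R_0+1$. Chaining through the balls $B((1-j/n_0)x,\rho)$ gives
\[
P(s,x,s+\tau,\d y)\ge c\,\one_{\{|y|<\rho\}}\,\d y,\qquad|x|\le R_0.
\]
Harris' theorem in the form of \cite[Theorems 1.2 and 1.3]{HM11} states that such a Lyapunov bound, together with such a minorization for a large enough $R_0$, implies geometric convergence in the weighted total variation norm. Its constants depend only on those in the two hypotheses. This proves the first part of \eqref{erg}. The second follows from \eqref{tail1} by letting $n\to\infty$.
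\end{proof}

\begin{theorem}\label{thm:upper}
Let $d\ge1$ and $\ve\in(0,\frac13)$.

{\rm(i)} Under Assumption \ref{A:class}, there is a single $\ve$-accurate sampler with
\[
\cost\le C\ve^{-m/a_{\mathbf d}}\log^C(1/\ve),\qquad\E[\cost]\le C\ve^{-(m-\alpha)/a_{\mathbf d}}\log^C(1/\ve).
\]

{\rm(ii)} Suppose that Assumption \ref{A:regular} also holds, and put $\xi=\bar m-\alpha-q_0$. There is a sampler that is $\ve$-accurate on this subclass and satisfies
\[
\E[\cost]\le\begin{cases}C\log(1/\ve),&\xi<0,\\ C\ve^{-\xi/a_{\mathbf d}}\log^C(1/\ve),&\xi\ge0.\end{cases}
\]
\end{theorem}

\begin{proof}
Take $T=n\tau\ge1$ with $n=\lceil C\log(1/\ve)\rceil$, so that the first bound in \eqref{erg} is at most $\ve/2$. Run the exact chain from $X_{-T}=0$ to time $0$. If it visits a point with $|x|>R$, abort and return $0$. By \eqref{cost} and \eqref{tail2}, applied on dyadic shells,
\begin{equation}\label{dyadic}
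\E[\cost]\le CT\sum_{j\ge0:\ 2^j\le2R}2^{j(\bar m-\alpha-q_0)}.
\end{equation}
In case (i) this is at most $CTR^{m-\alpha}$, because $m>\alpha$. In that case we also abort when the cost would exceed $TR^m$.

Let $F$ be the event of an abort. By \eqref{tail1} and Markov's inequality, $\P(F)\le CTR^{-\alpha}$. Outside $F$ the output equals the exact sample $X_0$. Hence $\P(\hat X\ne X_0)\le CTR^{-\alpha}$ and
\[
\E|\hat X-X_0|\le R\,\P(F)+\E\bigl[|X_0|\one_{\{|X_0|\ge R\}}\bigr]\le CTR^{1-\alpha}.
\]
The choice $R=C(T/\ve)^{1/a_{\mathbf d}}$ makes the sampler $\ve$-accurate, and \eqref{dyadic} gives the stated costs.
\end{proof}

\begin{remark}\label{rem:examples}
The drifts of \cite[Assumption 4.1]{LZ26} satisfy Assumption \ref{A:regular} with $k=1$, $q_0=0$ and $b_0=b(0,\cdot)$. Then $\bar m\le2q+1$, so $\xi<2q$. The one-sided Lipschitz condition is not needed.

The cost is logarithmic for globally Lipschitz drifts, since $k=1$ and $q=q_0=0$ give $\bar m=1<\alpha$. It is also logarithmic when $q_0=q$ and $b_0$ is a polynomial of degree $q+1$, since $\bar m=q+1$ for large $k$. This includes the forced double well $b(t,x)=x-|x|^2x+A(t)$ of \cite{BPSV83}, with $k=3$.
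\end{remark}

\section{Fault-tolerant drifts for one-dimensional SDEs}\label{sec:detector}
In this section $L$ is one-dimensional and constants depend only on $\alpha$. An \emph{instruction} is a $1$-Lipschitz function from $\R$ to $[-1,1]$. A \emph{program} of length $T$ is a sequence of instructions $v_0,\dots,v_{T-1}$. A \emph{run} of the program is a solution of
\begin{equation}\label{run}
\d Y_t=v(t,Y_t)\,\d t+\d L_t,\qquad v(t,y)=2\sin^2(\pi t)\,v_{\lfloor t\rfloor}(y),\qquad0\le t\le T.
\end{equation}
We set $v=0$ for $t\ge T$. The factor $2\sin^2(\pi t)$ makes $v$ continuous. Its primitive $\gamma(t)$ satisfies $|\gamma(t)-t|\le1$, and $\gamma(t)=t$ at the integers. In particular, the drift moves $Y$ by at most $T$ during a run.

Write $\osc L$ for the oscillation of $L$ over the time interval under consideration. On an interval of length $T$, L\'evy's inequality and the tail of the stable law give
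\begin{equation}\label{osc}
\P(\osc L>a)\le CTa^{-\alpha}.
\end{equation}
For a positive integer $r$, we use the following programs.
\begin{itemize}
\item $\mathsf{Wait}(r)$ consists of $r$ copies of the instruction $0$.
\item $\mathsf{Shift}(r)$ consists of $r$ copies of the instruction $1$.
\item $\mathsf{Round}(r)$ consists of $r$ copies of the odd, $r$-periodic instruction that equals $-\min\{1,y,r/2-y\}$ on $[0,r/2]$.
\item $\mathsf{Reset}(r)$ is $\mathsf{Wait}(r)$ followed by $\mathsf{Round}(r)$.
\end{itemize}

\begin{lemma}\label{lem:round}
Let $r$ be large and $1\le a\le r/8$.

{\rm(i)} Suppose that $\mathsf{Round}(r)$ starts within $r/2-a-2$ of a point $z\in r\Z$ and that $\osc L\le a$. Then the run stays within $r/2$ of $z$ and ends within $a+1$ of $z$.

{\rm(ii)} Let $\mathsf{Reset}(r)$ start at any point. Outside an event of probability at most $Cr^{-c}$, the condition $\osc L\le a$ implies that the run ends within $a+1$ of $r\Z$.
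\end{lemma}

\begin{proof}
Consider a run of $\mathsf{Round}(r)$ with $\osc L\le a$, and take $z=0$. Suppose that $|Y_s|\le r/2-1$ for all $s<t$ and that $Y_t>1$. If $Y>1$ on all of $[0,t]$, then $Y_t=Y_0+L_t-\gamma(t)$. Otherwise the drift has been nonpositive since the last visit of $Y$ to $(-\infty,1]$, and so $Y_t\le1+a$. By symmetry,
\begin{equation}\label{round}
|Y_t|\le\max\{1+a,\ |Y_0|+|L_t|-\gamma(t)\}.
\end{equation}
In case (i) the right-hand side is at most $r/2-2$. So $Y$ never leaves $[-r/2+1,r/2-1]$, and \eqref{round} holds for all $t\le r$. At $t=r$ its second term is negative. This proves (i).

For (ii), put $A=r^{1/(2\alpha)}$. The density of $L_r$ is unimodal and bounded by $Cr^{-1/\alpha}$. After $\mathsf{Wait}(r)$, the position is therefore within $A+3$ of $r/2+r\Z$ with probability at most $CA(r^{-1/\alpha}+r^{-1})$. Now restart time and the noise at the beginning of $\mathsf{Round}(r)$. Applying \eqref{osc} on the intervals $[0,2^jA]$, we get
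\[
\P(|L_t|>A+t/4\text{ for some }t\ge0)\le C\sum_{j\ge0}(2^jA)^{1-\alpha}\le CA^{1-\alpha}.
\]
Outside these two events, and with the nearest point of $r\Z$ as origin, the second term in \eqref{round} is at most $r/2-2-3t/4$. We conclude as in (i).
\end{proof}

\begin{definition}\label{def:detector}
A \emph{detector} of size $N$ and step $r$ is a family of programs $v^0,\dots,v^N$ of a common length $T$, with $r$-periodic instructions, such that the following holds. There are disjoint sets $A_1,\dots,A_N\subset\{0,\dots,T-1\}$ such that $v^i$ differs from $v^0$ only at positions in $A_i$.

A run of $v^i$ is \emph{correct} if it ends within $r/10$ of $r\Z$ and, whenever it starts within $r/10$ of a point $z\in r\Z$,
\[
|Y_T-z-r\one_{\{i\ne0\}}|\le r/10\qquad\text{and}\qquad\sup_{t\le T}|Y_t-z|\le2r.
\]
\end{definition}

Thus a correct run advances by one step exactly when one of the $N$ hidden modifications is present. The next proposition shows that $N$ can be almost as large as the length of the program.

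\begin{proposition}\label{prop:detector}
There are constants $S_0$ and $C_*$ with the following property. For all $S\ge S_0$ and $\rho\in[S^{1/\alpha}\log^8S,\,S]$, there is a detector with step $r\in[\rho/2,\rho]$, length at most $5S$ and size
\[
N\ge S\exp\bigl(-C_*(\log\log S)^2\bigr).
\]
Each of its runs, from any starting point, is correct with probability at least $1-\log^{-4}S$.
\end{proposition}

\begin{proof}
Put $S_1=S^{1/\alpha}\log^5S$. We choose $S_0$ large, depending only on $\alpha$. In particular, $S_1\le S^\beta$ with $\beta=(1+1/\alpha)/2<1$. So we may argue by induction, passing from $S_1$ to $S$.

\emph{Initial case.} Suppose that $S_1<S_0$, so that $S\le S_0^\alpha$. Take $N=1$ and $r=\lfloor\rho\rfloor$. Let $v^0$ be $\mathsf{Reset}(r)$ followed by $\mathsf{Wait}(r)$, and let $v^1$ be $\mathsf{Reset}(r)$ followed by $\mathsf{Shift}(r)$. By Lemma \ref{lem:round} with $a=r/30$ and by \eqref{osc}, a run is incorrect with probability at most $Cr^{-c}+Cr^{1-\alpha}\le\log^{-4}S$. The bound on $N$ holds if $C_*$ is large in terms of $S_0$.

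\emph{Construction.} Suppose that $S_1\ge S_0$. Apply the induction hypothesis with both parameters equal to $S_1$. It gives a detector $w^0,\dots,w^{N_1}$ with step $r_1\in[S_1/2,S_1]$ and length at most $10r_1$, whose runs are incorrect with probability at most $1/300$. Put
\[
M=2\lceil\log^2S\rceil,\qquad n=\Bigl\lfloor\frac S{11Mr_1}\Bigr\rfloor.
\]
We have $Mr_1\le\rho/100$. Let $r$ be the largest multiple of $Mr_1$ that does not exceed $\rho$. The \emph{block} $\mathsf B(i)$ consists of $M$ copies of $w^i$ followed by $\mathsf{Round}(Mr_1)$. Let $v^0$ be the program
\[
\mathsf{Reset}(r),\quad\underbrace{\mathsf B(0),\dots,\mathsf B(0)}_{n\text{ blocks}},\quad\mathsf{Shift}\bigl((r-Mr_1)/2\bigr),\quad\mathsf{Round}(r).
\]
For $1\le j\le n$ and $1\le i\le N_1$, obtain $v^{(j,i)}$ by replacing the $j$th block with $\mathsf B(i)$. Different pairs $(j,i)$ modify disjoint sets of positions. All instructions are $r$-periodic, and the length is at most $S+\frac72r\le5S$. So this is a detector of size $N=nN_1$.

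\emph{Size.} We have
\[
\frac NS\ge\frac1{22M}\cdot\frac{N_1}{S_1}.
\]
Also $\log(22M)\le3\log\log S$ and $(\log\log S)^2-(\log\log S_1)^2\ge|\log\beta|\log\log S$. The bound on $N$ thus passes from $S_1$ to $S$ if $C_*\ge3/|\log\beta|$.

\emph{Exceptional events.} Put $a=r_1/20$. We discard three events.
\begin{enumerate}
\item[(a)] We have $\osc L>a$ over the whole run. By \eqref{osc}, this has probability at most $C\log^{-5\alpha}S$.
\item[(b)] The exceptional event of Lemma \ref{lem:round}(ii) occurs during $\mathsf{Reset}(r)$. This has probability at most $Cr^{-c}$.
\item[(c)] Some block contains more than $M/150$ incorrect runs of the smaller detector. Each such run is incorrect with conditional probability at most $1/300$, wherever it starts. By Chernoff's bound, this event has probability at most $n\e^{-M/900}$.
\end{enumerate}
These probabilities sum to at most $\log^{-4}S$. We show that the run is correct outside the three events.

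\emph{Correctness.} After $\mathsf{Reset}(r)$, the position is within $a+1\le r_1/10$ of some $z\in r\Z$. If the run started within $r/10$ of a point of $r\Z$, then $z$ is that point, by Lemma \ref{lem:round}(i).

Consider a block $\mathsf B(i)$ that starts within $r_1/10$ of a point $z'\in Mr_1\Z$. Let $z_j$ be a point of $r_1\Z$ nearest to the position after $j$ copies of $w^i$. If the $j$th of these runs is correct, and so is the previous one when $j>1$, then $z_j-z_{j-1}=r_1\one_{\{i\ne0\}}$. There are at most $M/75$ other values of $j$. For each of them, the length bound and $\osc L\le a$ give $|z_j-z_{j-1}-r_1\one_{\{i\ne0\}}|\le13r_1$. After the $M$ copies, the distance to $z'+Mr_1\one_{\{i\ne0\}}$ is thus at most
\[
\tfrac{13}{75}Mr_1+\tfrac12r_1\le\tfrac14Mr_1.
\]
By Lemma \ref{lem:round}(i), the block ends within $r_1/10$ of $z'+Mr_1\one_{\{i\ne0\}}$. During the block, the position moves by at most $12Mr_1\le r/4$.

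After all the blocks, the position is therefore within $r_1/10$ of $z$ for the program $v^0$, and within $r_1/10$ of $z+Mr_1$ for the other programs. The shift brings it within $r_1/5$ of $z+r/2-Mr_1/2$ or of $z+r/2+Mr_1/2$, respectively. By Lemma \ref{lem:round}(i), the final rounding ends within $r_1/10$ of $z$ or of $z+r$, respectively. From the end of the reset onwards, the run stays within $3r/2$ of $z$. If it started within $r/10$ of $z$, it also does so during the reset. Hence it is correct.
\end{proof}

\section{Complexity analysis}\label{sec:complexity}
Let $d\ge2$ and $\sigma=I$. For large $R$ we place a detector in the region $|x|\approx R$. Set
\[
K=R^l/3,\qquad\lambda=K^{-1/(\alpha-1)},\qquad k=\lceil\log R\rceil,\qquad t_0=\min\{\tau/2,1\}.
\]
Thus $\lambda^{1-\alpha}=K$ and $\lambda^{-\alpha}\asymp R^m$. For $t\in[-t_0,0]$ let $s(t)=\int_{-t_0}^t\e^{\alpha u}\d u$, and put $s_0=s(0)\le1$. Define
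\[
S=\frac{s_0\lambda^{-\alpha}}{10k^2},\qquad r_*=\Bigl\lfloor\frac{s_0R}{100\lambda}\Bigr\rfloor,\qquad\rho=\frac{r_*}{k^2}.
\]
Since $l\ge1$, we have $r_*\le0.03\,s_0\lambda^{-\alpha}$, so $\rho\le S$. Since $S^{1/\alpha}\le1/\lambda$, we also have $\rho\ge S^{1/\alpha}\log^8S$ for large $R$. Proposition \ref{prop:detector} gives a detector $v^0,\dots,v^N$ with step $r$, where
\begin{equation}\label{N}
\lambda r\asymp R/k^2,\qquad N\ge R^m\exp\bigl(-C(\log\log R)^2\bigr).
\end{equation}

To $\mathbf i\in\{1,\dots,N\}^k$ and $\mathbf j\in\{0,\dots,k-1\}^k$ we associate the following program. It begins with $\mathsf{Round}(r_*)$ and continues with $k$ \emph{groups}. The $p$th group consists of $j_p$ copies of $v^{i_p}$ followed by $k-j_p$ copies of $v^0$. The total length is at most $r_*+5Sk^2<s_0\lambda^{-\alpha}$. Let $v(t,y)$ be the field \eqref{run} of this program.

Choose a smooth $\phi:\R^2\to[0,1]$ that equals one on $\{2\le|x|\le5,\ |x_2|\le1\}$ and is supported in $\{1\le|x|\le6,\ |x_2|\le|x_1|\}$. Write $\tilde x=\e^t(x_1,x_2)$. For $t\in[-t_0,0]$ define
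\begin{equation}\label{hard}
b(t,x)=-x+\e^{(\alpha-1)t}K\,\phi(\tilde x/R)\,v\bigl(\lambda^{-\alpha}s(t),\tilde x_2/\lambda\bigr)\Bigl(e_2-\frac{x_2}{x_1}e_1\Bigr).
\end{equation}
Put $b(t,x)=-x$ for $t\in[-\tau,-t_0]$, and extend periodically. This drift is locally Lipschitz. The second term of \eqref{hard} is orthogonal to $x$. It has size at most $R^l$ and vanishes for $|x|<R$. Hence $x\cdot b=-|x|^2$ and $|b|\le2\br x^l$, so $(b,I)\in\mathcal C$.

Let $\chi_1(y)=1\wedge(y-1)_+$ and $\chi_2(y)=1\wedge(2-5y)_+$. For $j\in\Z/k\Z$ put
\[
f_j(x)=\chi_1(|x|/R)\,\chi_2\Bigl(\operatorname{dist}\bigl(x_2/(\lambda r),\,j+k\Z\bigr)\Bigr),\qquad f=\sum_jf_j.
\]
The $f_j$ have disjoint supports. All these functions take values in $[0,1]$, vanish for $|x|\le R$, and have Lipschitz constant at most $Ck^2/R$. Let $\Sigma=j_1+\dots+j_k$ modulo $k$.

\begin{lemma}\label{lem:signal}
There is $c_*>0$ such that, for all large $R$ and all $(\mathbf i,\mathbf j)$, the periodic measure for the drift \eqref{hard} satisfies
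\[
\mu_0(f_\Sigma)\ge c_*R^{-\alpha},\qquad\mu_0(f)\le CR^{-\alpha}.
\]
\end{lemma}

\begin{proof}
The second bound is contained in \eqref{erg}. For the first, take a solution with law $\mu_t$ at each time $t\ge-2t_0$. By \eqref{erg}, at time $-2t_0$ it lies in a fixed ball with probability at least $1/2$. On $[-2t_0,-t_0]$ it is an Ornstein--Uhlenbeck process. Started from that ball, its first two coordinates at time $-t_0$ have density at least $cR^{-2-\alpha}$ on $\{|x|\le12R\}$. Consequently
\begin{equation}\label{mass}
\mu_{-t_0}(G)\ge cR^{-\alpha},\qquad G=\{3R\le|\tilde x|\le4R,\ |\tilde x_2|\le\lambda r_*/4\}.
\end{equation}

Start the solution in $G$ at time $-t_0$. In the time variable $s=s(t)$, the planar process $\tilde X=\e^t(X^1,X^2)$ solves
\[
\d\tilde X_s=K\phi(\tilde X_s/R)\,v\bigl(\lambda^{-\alpha}s,\tilde X^2_s/\lambda\bigr)\Bigl(e_2-\frac{\tilde X^2_s}{\tilde X^1_s}e_1\Bigr)\d s+\d\tilde L_s,\qquad0\le s\le s_0,
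\]
where $\tilde L$ is a standard planar $\alpha$-stable process. The drift is tangential, so it does not appear in It\^o's formula for $\br{\tilde X}$. The function $\br\cdot$ has bounded first and second derivatives. Doob's inequality for the small jumps and a first moment bound for the large ones give $\E\sup_{s\le s_0}|\br{\tilde X_s}-\br{\tilde X_0}|\le C$. Thus, with probability $1-o(1)$ as $R\to\infty$,
\begin{equation}\label{radius}
\tfrac52R\le|\tilde X_s|\le\tfrac92R\qquad\text{for all }s\le s_0.
\end{equation}

Let $Y$ be the run of our program that starts at $\tilde X^2_0/\lambda$ and is driven by the standard stable process $u\mapsto\lambda^{-1}\tilde L^2_{\lambda^\alpha u}$. By \eqref{osc} and \eqref{N}, this noise has oscillation at most $r/20$ on $[0,s_0\lambda^{-\alpha}]$ with probability $1-o(1)$. All $k^2$ runs of the detector are correct with probability at least $1-k^2\log^{-4}S=1-o(1)$. On these events, the initial rounding brings $Y$ within $r/10$ of $0$, by Lemma \ref{lem:round}(i). Definition \ref{def:detector} then gives
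\begin{equation}\label{Y}
\bigl|Y_{s_0\lambda^{-\alpha}}-r(j_1+\dots+j_k)\bigr|\le r/5,\qquad\lambda\sup|Y|\le2\lambda r_*\le R/2.
\end{equation}
Since $K\lambda^{\alpha-1}=1$, pathwise uniqueness gives $\tilde X^2_s=\lambda Y_{\lambda^{-\alpha}s}$ up to and including the first exit of $\tilde X/R$ from $\{2\le|x|\le5,\ |x_2|\le1\}$. On the events \eqref{radius} and \eqref{Y} there is no such exit, and so $f_\Sigma(X_0)=1$. These events have probability $1-o(1)$, uniformly in the starting point and in $(\mathbf i,\mathbf j)$. Combining this with \eqref{mass} proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $R$ be large. Suppose that a sampler is $\ve$-accurate, where $\ve\le c_*R^{-\alpha}/4$ in total variation or $\ve\le k^{-3}R^{1-\alpha}$ in $\cW_1$. Then for one of the drifts \eqref{hard},
\[
\P\bigl(\cost>\e^{-3}N\bigr)\ge\tfrac12c_*R^{-\alpha}.
\]
\end{proposition}

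\begin{proof}
Choose $\mathbf i$ and $\mathbf j$ uniformly at random, independently of each other and of the internal randomness of the sampler. By Lemma \ref{lem:signal} and the bounds on $f_j$ and $f$, in either distance,
\begin{equation}\label{acc}
\E f_\Sigma(\hat X)\ge\tfrac34c_*R^{-\alpha},\qquad\E f(\hat X)\le CR^{-\alpha}.
\end{equation}

The time of an evaluation, reduced modulo $\tau$, corresponds to at most one position in the program. So it selects at most one pair $(p,i)$ for which this position belongs to a copy of $A_i$ in the $p$th group. We tell the sampler whether $i=i_p$. If so, we also reveal $j_p$ and say that the group has been \emph{discovered}. This information determines the whole field $b(t,\cdot)$ at the time of the evaluation.

Let $F$ be the event that all $k$ groups are discovered before the sampler stops. Condition on the internal randomness and on all the answers. The variables $j_p$ of the undiscovered groups are still independent and uniform. Outside $F$, the sum $\Sigma$ is therefore conditionally uniform, while $\hat X$ is fixed. Hence
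\begin{equation}\label{unif}
\E f_\Sigma(\hat X)\le\P(F)+k^{-1}\E f(\hat X).
\end{equation}

Put $n=\lfloor\e^{-3}N\rfloor$, and now fix $\mathbf j$ and the internal randomness. The sequence of answers is determined by the ranks of the evaluations at which a new group is discovered. When all groups are discovered, this sequence determines $\mathbf i$. So at most $\binom nk$ values of $\mathbf i$ lead to the discovery of all groups within $n$ evaluations. Consequently
\[
\P(F)\le\P(\cost>n)+\binom nkN^{-k}\le\P(\cost>n)+R^{-3}.
\]
Together with \eqref{acc} and \eqref{unif}, this gives $\P(\cost>n)\ge\frac12c_*R^{-\alpha}$ for large $R$. The same bound then holds for at least one value of $(\mathbf i,\mathbf j)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $d\ge2$, $\alpha\in(1,2)$, $l\ge1$ and $m=l\alpha/(\alpha-1)$. Consider the class of coefficients in Assumption \ref{A:class}. Let $a_{\mathbf d}=\alpha$ for total variation and $a_{\mathbf d}=\alpha-1$ for the $1$-Wasserstein distance. As $\ve\to0$,
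\begin{align*}
\log\mathsf N_{\max}(\ve)&=\frac m{a_{\mathbf d}}\log\frac1\ve+O\Bigl(\bigl(\log\log\tfrac1\ve\bigr)^2\Bigr),\\
\log\mathsf N_{\rm mean}(\ve)&=\frac{m-\alpha}{a_{\mathbf d}}\log\frac1\ve+O\Bigl(\bigl(\log\log\tfrac1\ve\bigr)^2\Bigr).
\end{align*}
In particular, the smallest error attainable on this class with at most $n$ evaluations is
\[
n^{-\frac{\alpha-1}l+o(1)}\quad\text{in total variation},\qquad n^{-\frac{(\alpha-1)^2}{\alpha l}+o(1)}\quad\text{in }\cW_1.
\]
No sampler that returns an exact sample of $\mu_0$ has bounded mean cost on the class.
\end{theorem}

\begin{proof}
The upper bounds are Theorem \ref{thm:upper}(i). For the lower bounds, apply Proposition \ref{prop:lower} with
\[
R=c\,\ve^{-1/\alpha}\quad\text{in total variation},\qquad R=c\,\bigl(\ve\log^3(1/\ve)\bigr)^{-1/(\alpha-1)}\quad\text{in }\cW_1,
\]
where $c$ is small. It gives $\mathsf N_{\max}(\ve)\ge cN$ and $\mathsf N_{\rm mean}(\ve)\ge cNR^{-\alpha}$, and \eqref{N} yields the claimed estimates. The rates in $n$ follow by inverting the estimate for $\mathsf N_{\max}$. Finally, an exact sampler is $\ve$-accurate for every $\ve>0$, while $\mathsf N_{\rm mean}(\ve)\to\infty$ because $m>\alpha$.
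\end{proof}

\begin{remark}
The lower bounds remain true if each evaluation returns the entire vector field $b(t,\cdot)$. Moreover, the drifts \eqref{hard} satisfy $|\nabla b|\le C\br x^m$ and $|\partial_tb|\le C\br x^{l+m}$ almost everywhere. So Theorem \ref{thm:main} is unchanged if these polynomial Lipschitz bounds are added to the class and made known to the sampler.

The construction uses a tangential direction and a drift that depends on time, and the drifts \eqref{hard} have no uniform one-sided Lipschitz constant. For $d=1$, for autonomous equations, and for the subclasses of Assumption \ref{A:regular}, we prove only the upper bounds of Theorem \ref{thm:upper} and do not claim that they are optimal.
\end{remark}

\end{document}
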